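\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, fullpage}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{re}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\def\D{\Delta}
\def\bA{\mathbb{A}}
\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\bL{\mathbb{L}}
\def\bT{\mathbb{T}}
\def\Gm{\mathbb{G}_m}
\def\cA{\mathcal{A}}
\def\cO{\mathcal{O}}
\def\fC{\mathfrak{C}}
\def\fE{\mathfrak{E}}
\def\fK{\mathfrak{K}}
\def\fR{\mathfrak{R}}
\def\fZ{\mathfrak{Z}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\tred}{\mathrm{tred}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Ob}{\mathrm{Ob}}
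\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pt}{\mathbf{pt}}
\newcommand{\tsigma}{\widetilde{\sigma}}

\title{Logarithmic Decomposition of Virtual Cycles without Surjectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Janda and Li use a $(-1)$-shifted log function to decompose a virtual cycle into a reduced cycle and a boundary cycle, provided that the associated cosection is surjective along the boundary. We remove this hypothesis. Our decomposition holds for Deligne--Faltings log structures of any rank and for derived Artin stacks over any equidimensional base, and the reduced cycle remains localized to the degeneracy locus. On substacks of quotients of projective spaces, our cycles are the only functorial extension of the known ones. We also compute exactly how they change in families. They are deformation invariant under either of two dimension bounds, and no deformation invariant extension exists once both bounds are relaxed by one.
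\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

A virtual cycle \cite{LT98, BF97} yields numbers only if it has proper support. For a non-proper moduli stack, such as that of stable maps with $p$-fields \cite{CL12}, one may localize the cycle by a cosection, following Kiem--Li \cite{KL13}. One may also pass to a logarithmic compactification. Chen--Janda--Ruan \cite[Theorem~6.5]{CJR21} showed that in log GLSM the two answers differ by a cycle on the boundary. Oh \cite{Oh22} proved a formula of the same shape for projective completions.

Janda and Li \cite{JL26} found the general statement behind these formulas. Let $X$ be a separated quasi-smooth derived Deligne--Mumford stack, let $i:\D\hookrightarrow X$ be the derived zero locus of a section of a line bundle $L$, and let $w:\cO_X\to L[-1]$ be a $(-1)$-shifted log function. From $w$ they construct derived stacks $X^\red$ and $\D^\red$, and an $L$-valued cosection $\sigma$. They prove \cite[Theorems~0.2.1 and~0.2.2]{JL26} that, \emph{if $\sigma$ is surjective along $\D$}, then both stacks are quasi-smooth and their virtual cycles satisfy
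\begin{equation}\label{eq:JL}
[X]^\vir=[X]^\red+i_*[\D]^\red .
\end{equation}

Surjectivity is a real restriction. For $p$-fields attached to a singular quintic, the degeneracy locus is not proper in positive genus \cite[Section~4.2.4]{JL26}, so its closure meets the boundary. At such points $X^\red$ and $\D^\red$ are not quasi-smooth, and the right side of \eqref{eq:JL} has no meaning. This paper determines what remains true without the hypothesis.

\subsection{The Decomposition Theorem}

Set $\cA=[\bA^1/\Gm]$. A \emph{log datum of rank $m\ge1$} consists of the following.
\begin{itemize}
\item A quasi-smooth morphism $f:X\to B$ from a derived Artin stack to a classical Artin stack of pure dimension, with constant virtual dimension $d=\dim B+\rk\bL_f$.
\item A morphism $X\to\cA^m$, that is, line bundles $L_1,\dots,L_m$ with sections $t_1,\dots,t_m$.
\item A $(-1)$-shifted log function $w:\cO_X\to V[-1]$, where $V=L_1\oplus\dots\oplus L_m$.
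\end{itemize}
For $I\subset\{1,\dots,m\}$, let $i_I:\D_I\hookrightarrow X$ be the derived zero locus of $t_I=(t_i)_{i\in I}$. Thus $\D_\emptyset=X$. The function $w$ induces a cosection $\sigma:\Ob\to V$ of the obstruction sheaf of $f$, and reductions $\D_I^\red$ of the strata (see Section~\ref{sec:reductions}). Two closed subsets of $X$ will appear throughout:
\[
Z=\{\sigma\text{ is not surjective}\},\qquad
\Gamma=\{(\sigma,\operatorname{diag}(t_1,\dots,t_m)):\Ob\oplus\cO^{m}\to V\text{ is not surjective}\}.
\]
In rank one $\Gamma=Z\cap\D$, and the hypothesis of Janda--Li is that $\Gamma$ is empty.

\begin{theorem}[Decomposition Theorem, see Section~\ref{sec:proof}]\label{thm:main}
Every log datum carries canonical classes $[\D_I]^\red\in A_d(\D_I)$ with the following properties.
\begin{enumerate}
\item[(1)] In $A_d(X)$ we have
\[
[X]^\vir=\sum_{I\subset\{1,\dots,m\}}i_{I*}[\D_I]^\red .
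\]
\item[(2)] Away from $\Gamma$, the stack $\D_I^\red$ is quasi-smooth over $B$, and $[\D_I]^\red$ restricts to its virtual cycle.
\item[(3)] For $|I|<m$, the class $[\D_I]^\red$ has a canonical lift $[\D_I]^\red_\loc\in A_d(\D_I\cap Z)$.
\item[(4)] The classes $[\D_I]^\red\in A_d(\D_I)$ do not depend on $w$.
\end{enumerate}
\end{theorem}

We write $[X]^\red=[\D_\emptyset]^\red$. In rank one, with $\iota:Z\hookrightarrow X$ the inclusion, the theorem reads
\[
[X]^\vir=\iota_*[X]^\red_\loc+i_*[\D]^\red ,
\]
however $Z$ and $\D$ meet. Away from $\D$, the class $[X]^\red_\loc$ is the cycle of Kiem--Li (Remark~\ref{rmk:KL}). For $B=\pt$ and $\Gamma=\emptyset$ we recover \eqref{eq:JL}, without the separatedness and Deligne--Mumford assumptions. Singular bases are allowed; the need for them is pointed out in \cite[Section~1.1]{JL26}.

\subsection{Uniqueness of the Reduced Cycles}

Many collections of classes satisfy (1) and (2), since a cycle on $\Gamma$ can be moved from one term to another. Functoriality removes this freedom. Consider the following conditions on a rule that assigns classes in the groups $A_d(\D_I)$ to log data.
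\begin{enumerate}
\item[(U1)] \emph{Normalization.} If $\Gamma=\emptyset$, the classes are the virtual cycles of the stacks $\D_I^\red$.
\item[(U2)] \emph{Smooth pullback.} Let $X'\to B'$ map to $X\to B$ by smooth morphisms $g:X'\to X$ and $B'\to B$ of pure relative dimensions, and pull back the $(L_i,t_i)$ and $w$. Then $g^*$ sends the classes of $X$ to those of $X'$.
\item[(U3)] \emph{Modification of the base.} Let $h:B'\to B$ be projective, with $B'$ of pure dimension and $h_*[B']=[B]$. Then the classes of $X\times^h_BB'$ push forward to those of $X$.
\item[(U4)] \emph{Homotopy.} For any log datum on a constant family $X\times\bA^1\to B\times\bA^1$, the classes commute with Gysin restriction to the fiber over $0$.
\end{enumerate}
Call a derived stack \emph{embeddable} if it has a locally closed embedding into some $[\bP^n/G]$, where $G$ is a linear algebraic group acting linearly. Quasi-projective derived schemes are examples.

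\begin{theorem}[Uniqueness, see Section~\ref{sec:unique}]\label{thm:unique}
The classes of Theorem~\ref{thm:main} satisfy \textup{(U1)--(U4)}. On log data with $X$ and $B$ embeddable, they are the only classes that do.
\end{theorem}

We do not prove uniqueness for stacks that are not embeddable.

\subsection{Deformation Invariance and Its Limits}

One would like (U4) to hold for all families, and not only for constant ones. This is impossible, and the failure can be computed. For a section $t$ of a vector bundle, let $t^!$ denote the Gysin map to its derived zero locus.

\begin{theorem}[Deformation Formula, see Section~\ref{sec:jump}]\label{thm:deform}
Consider a log datum of virtual dimension $d+1$ and a flat morphism $\lambda:B\to\bA^1$. Denote derived fibers over $0$ by a subscript $0$. There are canonical classes $\gamma_j\in A_{d+j}(Z_0)$, for $0\le j\le m$, such that $\sum_jc_j(V)\cap\gamma_j=0$ and
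\[
\lambda^![\D_I]^\red=[\D_{I,0}]^\red-t_I^!\gamma_{|I|}\qquad\text{in }A_d(\D_{I,0}).
\]
For $|I|<m$, the same formula holds for the localized classes in $A_d(\D_{I,0}\cap Z_0)$. The correction vanishes in $A_d(\D_{I,0})$ in each of the following cases:
\begin{enumerate}
\item[(a)] no irreducible component of the intrinsic normal cone of $X/B$ lies over $0$;
\item[(b)] $\dim Z_0\le d$;
\item[(c)] $\dim\Gamma_0\le d-1$.
\end{enumerate}
\end{theorem}

The bounds in (b) and (c) are optimal, for any construction whatsoever.

\begin{theorem}[Optimality, see Section~\ref{sec:nogo}]\label{thm:nogo}
Fix $d\ge0$. Consider rank one log data over $\pt$ such that $X$ is a projective derived scheme of virtual dimension $d$, with $\dim Z\le d+1$ and $\dim\Gamma\le d$. No rule assigning a class in $A_d(X)$ to each of them both agrees with the reduced virtual cycle of \cite{JL26} when $\Gamma=\emptyset$ and is deformation invariant in projective families over $\bA^1$.
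\end{theorem}

\subsection{Method and Plan of the Paper}

The proof is a division with remainder. Scaling the intrinsic normal cone refines $[X]^\vir$ to a polynomial $P(u)\in A_*(X)[u]$. We divide $P(u)$ by the equivariant Euler class of $V$, and show that $w$ localizes the remainder to $Z$. The reduced cycles are read off from the quotient and the remainder. The identity in Theorem~\ref{thm:main}(1) is then formal, and the work lies in identifying and localizing its terms.

Several ingredients have precedents. For a quasi-projective scheme, $P(1)$ is the total class appearing in Siebert's formula \cite{Sie04}, and Thomas \cite{Tho22} uses the scaling action in a similar way. When $\Gamma=\emptyset$ and $X$ is quasi-projective, property (4) can also be deduced from Siebert's formula. Lemma~\ref{lem:loc} is a twisted, equivariant form of the localized Gysin map of \cite{KL13}. For other approaches to the untwisted map, see \cite{KL20}, \cite[Section~6]{AKLPR22} and \cite{KP25}. The reductions and Proposition~\ref{prop:reduction} follow \cite[Section~3]{JL26}. The proof of Theorem~\ref{thm:deform} keeps track of the $\Gm$-weight in the standard argument that specialization commutes with Gysin maps \cite{Ful98, Vis89}.

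Section~\ref{sec:prelim} fixes the background. Section~\ref{sec:decomp} proves Theorem~\ref{thm:main}. Section~\ref{sec:deform} proves Theorems~\ref{thm:deform} and~\ref{thm:nogo}, and Section~\ref{sec:unique} proves Theorem~\ref{thm:unique}.

\subsection*{Conventions and Notations}

All stacks are Artin stacks, possibly higher, of finite type over $\bC$. Chow groups have rational coefficients, and complexes are graded cohomologically. A vector bundle and its total space share a symbol. The projection of any bundle is denoted by $\pi$, and its zero section by $0$. We write $\{a\}_k$ for the part of dimension $k$ of a class $a\in\prod_kA_k$. Pushforwards along closed embeddings are sometimes omitted.

\section{Preliminaries}\label{sec:prelim}

This section recalls the intersection theory that we use, and then defines the cosection and the reductions of a log datum.

\subsection{Chow Homology}

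We use Khan's Chow homology \cite[Sections~2 and~3]{Kha}. For $1$-Artin stacks with affine stabilizers it agrees with Kresch's \cite{Kre99}. It has the following properties.
\begin{enumerate}
\item[(A1)] The groups $A_k(S)$ and their higher versions depend only on the reduced classical truncation of $S$. A closed substack gives a long exact localization sequence.
\item[(A2)] There are pushforwards along proper representable morphisms, and pullbacks $g^*$ along quasi-smooth morphisms. They are functorial, satisfy base change in homotopy Cartesian squares, and respect localization sequences. Chern classes and the self-intersection formula are available. The virtual cycle is $[X]^\vir=f^*[B]$.
\item[(A3)] Pullback to a vector bundle stack, or to a torsor under a vector bundle, is an isomorphism, also on higher groups. The projective bundle formula holds.
\item[(A4)] We have $A_k(S)=0$ for $k>\dim S$. The irreducible components of top dimension form a basis of $A_{\dim S}(S)$.
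\end{enumerate}
Property (A4) follows by smooth descent from schemes, whose higher Chow groups in codimension $\le0$ vanish except for the group of cycles itself.

If $\Gm$ acts on $S$, set $A_k^{\Gm}(S)=A_{k-1}([S/\Gm])$. Let $u$ be the first Chern class of the weight one character. For the trivial action, $A_*^{\Gm}(S)=A_*(S)[u]$, where $u$ lowers dimension by one. The group $\Gm$ will always act on bundles by scaling. For a vector bundle $W$ of rank $n$ on $S$, we then have
\begin{equation}\label{eq:euler}
0_*a=\pi^*(e_u(W)\,a),\qquad e_u(W)=u^n+c_1(W)u^{n-1}+\dots+c_n(W).
\end{equation}

\subsection{Charts and Cones}

\begin{definition}
A \emph{chart} of a log datum consists of:
\begin{itemize}
\item a classical affine scheme $Y$, smooth over $B$, and a section $s$ of a vector bundle $E$ on $Y$;
\item a smooth $B$-morphism $Y(s)\to X$ from the derived zero locus of $s$;
\item extensions of the pairs $(L_i,t_i)$ from $Y(s)$ to $Y$;
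\item a map $\tsigma:E\to V$ with $\tsigma\circ s=0$ which represents $w$.
\end{itemize}
\end{definition}

The last item makes sense because $H^{-1}(Y(s),V)$ is the first homology of the Koszul complex of $s$ tensored with $V$. By the local structure of quasi-smooth morphisms \cite[Proposition~2.3.14]{KR}, charts cover $X$.

Let $\fE$ be the total space of $\bT_f[1]|_{X_\cl}$, a vector bundle stack over $X_\cl$. We use the normal deformation $D_{X/B}\to B\times\bA^1$ of \cite[Theorem~A]{HKR25}, and write $\tau$ for the coordinate on $\bA^1$. It is an Artin stack, and its part over $\tau\ne0$ is $B\times\Gm$. Its fiber over $\tau=0$ has classical truncation $\fE$. The group $\Gm$ acts on it, with weight $1$ on $\fE$ and weight $-1$ on $\bA^1$. It commutes with base change in $B$, and a chart induces a smooth morphism
\[
\{(y,v,\tau)\in E\times\bA^1: s(y)=\tau v\}\longrightarrow D_{X/B}.
\]

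Let $M$ be the schematic closure of $B\times\Gm$ in $(D_{X/B})_\cl$. The Cartier divisor
\[
\fC=\{\tau=0\}\subset M
\]
is the intrinsic normal cone \cite{BF97, AP24, HKR25}. It is a $\Gm$-invariant closed substack of $\fE$, of pure dimension $\dim B$. In a chart, its preimage in $E|_{Y(s)_\cl}$ is the normal cone of $Y(s)_\cl$ in $Y$. By the construction of $f^*$, we have $\pi^*[X]^\vir=[\fC]$ in $A_*(\fE)$.

\subsection{Logarithmic Cosections and Reductions}\label{sec:reductions}

View $w$ as a section of the derived vector bundle $V[-1]\to X$. Its restriction to $X_\cl$ is canonically zero. Its vertical derivative along $X_\cl$ is therefore a map $\bT_f|_{X_\cl}\to V[-1]$. This gives a linear morphism
\[
\sigma:\fE\to V,
\]
or equivalently a cosection $\Ob=H^1(\bT_f|_{X_\cl})\to V$. In a chart, $\sigma$ is induced by $\tsigma$.

\begin{lemma}\label{lem:cone}
The cone $\fC$ is contained in $\sigma^{-1}(0)$.
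\end{lemma}

\begin{proof}
In a chart we have $\tau\,\tsigma(v)=\tsigma(s)=0$, and $\tau$ is not a zero divisor on $M$.
\end{proof}

\begin{definition}
For a map of vector bundles $\phi:W\to V$ on $X$, define
\[
X_\phi=X\times^h_{w,\,V[-1],\,\phi}W[-1].
\]
Let $\phi_I:\bigoplus_{j\notin I}\cO_X\to V$ be given by the sections $t_j$ with $j\notin I$. The \emph{reduction of $\D_I$} is
\[
\D_I^\red=X_{\phi_I}\times^h_X\D_I .
\]
\end{definition}

The stacks $X_\phi$ and $X$ have the same classical truncation, and so do $\D_I^\red$ and $\D_I$.

\begin{re}\label{rmk:JL}
For $m=1$, the stacks $\D_\emptyset^\red$, $X_{\phi_{\{1\}}}$ and $\D_{\{1\}}^\red$ are the stacks $X^\red$, $X^\tred$ and $\D_X^\red$ of \cite{JL26}. The log cosection used there is our $\sigma$ for $B=\cA$. It is the composite of the surjection $\Ob_{X/\cA}\to\Ob_{X/\pt}$ with our $\sigma$ for $B=\pt$, so the two have the same degeneracy locus. Virtual cycles relative to a smooth base are the absolute ones.
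\end{re}

\begin{proposition}\label{prop:reduction}
Suppose that $(\sigma,\phi):\Ob\oplus W\to V$ is surjective. Then $X_\phi\to B$ is quasi-smooth, of virtual dimension $d+m-\rk W$. Its vector bundle stack $\fE_\phi$ is the preimage of the zero section under the smooth morphism
\[
(\sigma,-\phi):\fE\times_{X_\cl}W\to V,
\]
and its intrinsic normal cone is $\fC\times0$.
\end{proposition}

\begin{proof}
The tangent complex of $X_\phi/B$ along $X_\cl$ is the fiber of $\bT_f\oplus W[-1]\to V[-1]$. Surjectivity on $H^1$ shows that it has Tor-amplitude $\le1$. This gives every assertion but the last.

The last can be checked in a chart, small enough that $\phi$ extends to $Y$ and $(\tsigma,-\phi):E\oplus W\to V$ is surjective. Let $E_\phi$ be the kernel. We have $Y(s)=Y\times^h_EY$, $V[-1]=Y\times^h_VY$ and $W[-1]=Y\times^h_WY$. Since limits commute, $X_\phi$ pulls back to $Y\times^h_{E_\phi}Y$, the derived zero locus of the section $(s,0)$ of $E_\phi$. The cone of this section is the cone of $s$, placed in $E\oplus0$.
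\end{proof}

\section{Decomposition of Virtual Cycles}\label{sec:decomp}

We first introduce the polynomial $P(u)$ and compute its behavior under reduction. We then localize its remainder and define the reduced cycles.

\subsection{The Total Virtual Cycle}

\begin{definition}
Let $P_X(u)\in A_*(X)[u]$ be the class with $\pi^*P_X(u)=[\fC]$ in $A_*^{\Gm}(\fE)$. The \emph{total virtual cycle} is $P_X(1)$.
\end{definition}

The coefficient of $u^j$ in $P_X(u)$ lies in $A_{d+j}(X)$. Forgetting the action gives
\[
P_X(0)=\{P_X(1)\}_d=[X]^\vir .
\]

\begin{proposition}\label{prop:total}
If $(\sigma,\phi)$ is surjective, then $c(V)\cap P_{X_\phi}(1)=c(W)\cap P_X(1)$.
\end{proposition}

\begin{proof}
We compute the equivariant class of $\fC\times0$ in $\fE\times_{X_\cl}W$ in two ways. The substack $\fE\times0$ is the preimage of the zero section under the projection to $W$. By smooth base change and \eqref{eq:euler}, the class is $\pi^*(e_u(W)P_X(u))$. By Proposition~\ref{prop:reduction}, the same argument applies to $\fE_\phi$ and the morphism $(\sigma,-\phi)$. It gives $\pi^*(e_u(V)P_{X_\phi}(u))$. Now use that $\pi^*$ is injective, and set $u=1$.
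\end{proof}

\subsection{Localization of the Remainder}

The next lemma concerns any classical stack $S$, with a linear morphism $\sigma:\fE\to V$ from a vector bundle stack to a vector bundle of rank $m$. Let $\iota:Z\hookrightarrow S$ be the locus where $\sigma$ is not surjective. Regard $S$ as the zero section of $V$, and set
\[
\Lambda=S\cup V|_Z\subset V .
\]
Since $\fE$ and $V$ are smooth over $S$, the morphism $\sigma$ is quasi-smooth. Its base change to $\Lambda$ defines a pullback $\sigma^*$.

\begin{lemma}\label{lem:loc}
\leavevmode
\begin{enumerate}
\item[(1)] The map $\sigma^*:A_*^{\Gm}(\Lambda)\to A_*^{\Gm}(\sigma^{-1}\Lambda)$ is an isomorphism.
\item[(2)] Each class in $A_*^{\Gm}(\Lambda)$ has a unique expression
\[
0_*Q(u)+\pi^*r(u),\qquad Q\in A_*(S)[u],\quad r\in A_*(Z)[u],\quad\deg_ur<m .
\]
\item[(3)] The inverse of $\sigma^*$, and the polynomials $Q$ and $r$, commute with proper representable pushforward and with quasi-smooth pullback in $S$, when $\fE$, $V$ and $\sigma$ are obtained by base change.
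\end{enumerate}
\end{lemma}

\begin{proof}
(1) Compare the localization sequences of $V|_Z\subset\Lambda$ and $\fE|_Z\subset\sigma^{-1}\Lambda$. On the closed parts we have $\sigma^*\pi^*=\pi^*$, and both maps $\pi^*$ are isomorphisms by (A3). The open parts are $S\setminus Z$ and the kernel of $\sigma$ over $S\setminus Z$. This kernel is a vector bundle stack, because $\sigma$ is surjective there, and $\sigma^*$ is pullback along its projection. So $\sigma^*$ is an isomorphism on both parts. The same holds on all higher groups, and equivariantly, since the quotients by $\Gm$ are again vector bundle stacks. The five lemma gives the claim.

(2) The quotient of $\Lambda\setminus S$ by $\Gm$ is the bundle of lines $\bP(V|_Z)$, on which $u$ is the hyperplane class. By the projective bundle formula, there is a unique $r$ with $\deg_ur<m$ such that $\pi^*r$ agrees with the given class on $\Lambda\setminus S$. The difference is of the form $0_*Q$, by (A1). If $0_*Q=0$, then pushing forward to $V$ gives $e_u(V)Q=0$. As $e_u(V)$ is monic, $Q=0$.

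(3) The sets $Z$ and $\Lambda$ commute with base change. By (A2), the maps $\sigma^*$, $0_*$ and $\pi^*$ commute with the two operations. The claim follows from the uniqueness in (1) and (2).
\end{proof}

For a $\Gm$-invariant cycle $\fZ$ supported on $\sigma^{-1}(0)$, we write
\[
\langle\fZ\rangle=(\sigma^*)^{-1}[\fZ]\in A_*^{\Gm}(\Lambda).
\]
We return to a log datum, with $S=X_\cl$. Lemma~\ref{lem:cone} allows the following definition.

\begin{definition}\label{def:Qr}
The \emph{quotient} $Q_X(u)\in A_*(X)[u]$ and the \emph{localized remainder} $r_X(u)\in A_*(Z)[u]$ are determined by
\[
\langle\fC\rangle=0_*Q_X(u)+\pi^*r_X(u),\qquad\deg_ur_X<m .
\]
\end{definition}

The class $\langle\fC\rangle$ has dimension $d+m$. Hence $Q_X(1)$ lies in dimensions $\ge d+m$, and $r_X(1)$ lies in dimensions $d,\dots,d+m-1$. Pushing forward to $V$, applying $\sigma^*$, and using \eqref{eq:euler}, we obtain
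\begin{equation}\label{eq:division}
P_X(u)=e_u(V)\,Q_X(u)+\iota_*r_X(u).
\end{equation}

\begin{proposition}\label{prop:functorial}
The polynomials $P_X$, $Q_X$ and $r_X$ commute with the pullbacks in \textup{(U2)} and with the pushforwards in \textup{(U3)}.
\end{proposition}

\begin{proof}
In (U2), the induced morphism $\fE'\to g^*\fE$ is smooth and compatible with the cosections. A chart of $X'/B'$ is also a chart of $X/B$, so $\fC'$ is the preimage of $\fC$. Functoriality of pullback gives $\langle\fC'\rangle=g^*\langle\fC\rangle$.

In (U3), the stack $\fE'$ and its cosection are obtained by base change. The space $M'$ is closed in $M\times_BB'$, hence projective over $M$. The equality $h_*[M']=[M]$ holds over $\tau\ne0$, and so it holds everywhere by (A4). Applying $\tau^!$ gives $h_*[\fC']=[\fC]$ equivariantly.

In both cases we conclude by Lemma~\ref{lem:loc}(3) and \eqref{eq:division}.
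\end{proof}

\subsection{Reduced Cycles and Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{definition}\label{def:red}
Set
\begin{align*}
R_j&=\{c(V)^{-1}\cap P_X(1)\}_{d+j}\in A_{d+j}(X),&&0\le j\le m,\\
\rho_j&=\{c(V)^{-1}\cap r_X(1)\}_{d+j}\in A_{d+j}(Z),&&0\le j<m.
\end{align*}
The \emph{reduced cycles} and, for $|I|<m$, the \emph{localized reduced cycles} are
\[
[\D_I]^\red=t_I^!R_{|I|},\qquad[\D_I]^\red_\loc=t_I^!\rho_{|I|}.
\]
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) The operator $i_{I*}t_I^!$ is the cap product with $\prod_{i\in I}c_1(L_i)$. Therefore
\[
\sum_Ii_{I*}[\D_I]^\red=\sum_{j=0}^mc_j(V)\cap R_j=\{c(V)\,c(V)^{-1}\cap P_X(1)\}_d=[X]^\vir .
\]

(2) Let $X^\circ\subset X$ be the open substack where $(\sigma,\phi_I)$ is surjective. At a point of $\D_I$, the maps $\phi_I$ and $\operatorname{diag}(t_1,\dots,t_m)$ have the same image. Hence $X^\circ\cap\D_I=\D_I\setminus\Gamma$. By Proposition~\ref{prop:reduction}, $X^\circ_{\phi_I}$ is quasi-smooth over $B$, of virtual dimension $d+|I|$. The source of $\phi_I$ is trivial, so Proposition~\ref{prop:total} gives
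\[
[X^\circ_{\phi_I}]^\vir=\{c(V)^{-1}\cap P_{X^\circ}(1)\}_{d+|I|}=R_{|I|}|_{X^\circ}.
\]
The derived zero locus of $t_I$ in $X^\circ_{\phi_I}$ is $\D_I^\red\setminus\Gamma$. It is quasi-smooth over $B$. By functoriality of pullback, its virtual cycle is $t_I^!(R_{|I|}|_{X^\circ})$.

(3) Equation \eqref{eq:division} gives
\[
c(V)^{-1}\cap P_X(1)=Q_X(1)+\iota_*\big(c(V)^{-1}\cap r_X(1)\big).
\]
The first summand lies in dimensions $\ge d+m$, and the second in dimensions $<d+m$. Thus
\begin{equation}\label{eq:R}
R_m=Q_X(0),\qquad R_j=\iota_*\rho_j\quad(j<m).
\end{equation}
Since $t_I^!$ commutes with pushforward, $[\D_I]^\red_\loc$ lifts $[\D_I]^\red$.

(4) The definition of $R_j$ does not involve $w$.
\end{proof}

\begin{re}[Comparison with Kiem--Li]\label{rmk:KL}
Let $m=1$ and $\ell=c_1(L)$. Then $r_X=[X]^\red_\loc$, and it can be computed on each reduced irreducible component $\fZ$ of $\fC$. By \eqref{eq:euler}, a class $\pi^*z(u)$ with $z\in A_*(Z)[u]$ has remainder $z(-\ell)$.

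If $\fZ$ lies over $Z$, write $[\fZ]=\pi^*\beta(u)$ on $\fE|_Z$. Then $\fZ$ contributes $\beta(-\ell)$.

Otherwise, let $b:\widetilde X\to X_\cl$ be the blow-up of the zero scheme of $\sigma$, with exceptional divisor $D$. There $\sigma$ is a surjection onto $L(-D)$, with kernel $\fK$, followed by $\epsilon:L(-D)\to L$. The proper transform $\widetilde\fZ$ lies in $\fK$. Write $[\widetilde\fZ]=\pi^*\beta(u)$ on $\fK$. The zero section of $L$ pulls back under $\epsilon$ to the sum of the zero section and $\pi^{-1}D$. Hence $\epsilon^*0_*\beta=0_*\beta+\pi^*(D\cdot\beta)$, and so
\[
\langle\widetilde\fZ\rangle=0_*\beta-\pi^*(D\cdot\beta).
\]
By Lemma~\ref{lem:loc}(3), $\fZ$ contributes $-b_*(D\cdot\beta(-\ell))$.

On $X\setminus\D$ the bundle $L$ is trivial and $\ell=0$. The two formulas then become the definition of the localized Gysin map in \cite[Section~2]{KL13}.
\end{re}

\begin{example}\label{eg:smooth}
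Let $X$ be the derived zero locus of the zero section of a rank $q$ bundle $E$ on a smooth variety $Y$. Then $P_X(u)=e_u(E)\cap[Y]$, and $R_j=c_{q-j}(E-V)\cap[Y]$. In rank one, this recovers the toy model of \cite[Section~3.4]{JL26}. $\blacksquare$
\end{example}

\section{Reduced Cycles in Families}\label{sec:deform}

The virtual cycle is deformation invariant, but the higher coefficients of $P_X(u)$ are not. We measure the defect, and then show that it cannot be avoided.

\subsection{The Deformation Formula}\label{sec:jump}

We use the notation of Theorem~\ref{thm:deform}. Let $M_0$ and $\fC_0$ be the deformation space and the cone of $X_0/B_0$. Thus $M_0$ is the closure of $B_0\times\Gm$ in $M$.

The function $\lambda$ is not a zero divisor on $M$, because $B\times\Gm$ is schematically dense. Its zero scheme agrees with $M_0$ over $\tau\ne0$. Hence there is an equality of cycles
\[
[\{\lambda=0\}]=[M_0]+[\fR].
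\]
Here $\fR$ is an effective $\Gm$-invariant cycle, made of the irreducible components of $\fC$ that lie over $\lambda=0$.

\begin{lemma}\label{lem:jump}
In $A_*^{\Gm}(\Lambda_0)$ we have $\lambda^!\langle\fC\rangle=\langle\fC_0\rangle-u\,\langle\fR\rangle$.
\end{lemma}

\begin{proof}
The function $\tau$ is a section of the character of weight $-1$, and it vanishes on $\fR$. So $\tau^![\fR]=-u[\fR]$. Since Gysin maps commute,
\[
\lambda^![\fC]=\lambda^!\tau^![M]=\tau^!\lambda^![M]=\tau^!([M_0]+[\fR])=[\fC_0]-u[\fR].
\]
This holds in the equivariant Chow group of $\fC\cap\{\lambda=0\}$, which lies in $\sigma^{-1}(0)$ by Lemma~\ref{lem:cone}. Apply $(\sigma^*)^{-1}$ and Lemma~\ref{lem:loc}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deform}]
Write $\langle\fR\rangle=0_*Q'(u)+\pi^*r'(u)$ with $\deg_ur'<m$. Then $r'(1)$ lies in dimensions $d+1,\dots,d+m$. Define
\[
\gamma_j=\{c(V)^{-1}\cap r'(1)\}_{d+j}\in A_{d+j}(Z_0),\qquad0\le j\le m .
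\]
We have $\sum_jc_j(V)\cap\gamma_j=\{r'(1)\}_d=0$. Moreover, $\gamma_m$ is the coefficient of $u^{m-1}$ in $r'$. By \eqref{eq:euler}, the expression of Lemma~\ref{lem:loc}(2) for $u\langle\fR\rangle$ is therefore
\[
u\langle\fR\rangle=0_*\big(uQ'+\iota_*\gamma_m\big)+\pi^*\big(ur'-e_u(V)\gamma_m\big).
\]
Lemma~\ref{lem:jump} now gives
\[
\lambda^!Q_X(0)=Q_{X_0}(0)-\iota_*\gamma_m,\qquad
\lambda^!r_X(1)=r_{X_0}(1)-r'(1)+c(V)\cap\gamma_m .
\]
Cap the second equation with $c(V)^{-1}$, and take the part of dimension $d+j$ for $j<m$. This yields
\[
\lambda^!\rho_j(X)=\rho_j(X_0)-\gamma_j .
\]
By \eqref{eq:R}, we get $\lambda^!R_j(X)=R_j(X_0)-\iota_*\gamma_j$ for all $j\le m$. Applying $t_I^!$ proves both forms of the formula.

In case (a), $\fR=0$. In case (b), $\gamma_j=0$ for $j\ge1$ by (A4), and then the relation among the $\gamma_j$ gives $\gamma_0=0$.

In case (c), the restriction $A_d(\D_{I,0})\to A_d(\D_{I,0}\setminus\Gamma_0)$ is injective by (A1) and (A4). We may thus remove $\Gamma$. By Theorem~\ref{thm:main}(2), the reduced cycles are then the pullbacks of $[B]$ and $[B_0]$ along the quasi-smooth morphism $\D_I^\red\to B$ and its base change. As $\lambda^![B]=[B_0]$, functoriality of pullback shows that the correction vanishes.
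\end{proof}

\begin{re}
In rank one, $\gamma_0=-c_1(L)\cap\gamma_1$. Setting $\kappa=t^!\gamma_1\in A_d(Z_0\cap\D_0)$, the theorem becomes
\[
\lambda^![X]^\red_\loc=[X_0]^\red_\loc+\kappa,\qquad\lambda^![\D]^\red=[\D_0]^\red-\kappa .
\]
A deformation can only transfer a cycle on $Z_0\cap\D_0$ from one term to the other. In particular, the sum of the two terms in $A_d(Z\cup\D)$ is always deformation invariant.
\end{re}

\subsection{Optimality}\label{sec:nogo}

In Theorem~\ref{thm:nogo}, deformation invariance means that the classes assigned to the fibers of a family are the Gysin restrictions of one class on the total space. We use only the consequence that their degrees against a line bundle on the total space are constant.

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Let $Y=\bP^1\times\bP^d$, with coordinates $x,y$ on the first factor. Put $E=L=\cO(1,0)$ and $t=y$. For $a,b\in\bC$ with $ab=0$, let $X_{a,b}$ be the derived zero locus of the section $ax$ of $E$. Give it the log function represented by $\tsigma=b\cdot\mathrm{id}:E\to L$. Each coordinate axis in the $(a,b)$-plane carries a projective quasi-smooth family of log data.

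For $a\ne0$, the scheme $X_{a,0}=\{x=0\}\times\bP^d$ is smooth and its boundary is empty. So $\Gamma=\emptyset$, $\dim Z=d$, and the reduced virtual cycle is $[\bP^d]$.

For $b\ne0$, the cosection of $X_{0,b}$ is an isomorphism, so $Z=\Gamma=\emptyset$. By Example~\ref{eg:smooth}, the reduced virtual cycle is $c_1(E-L)\cap[Y]=0$.

The common fiber $X_{0,0}$ has $Z=Y$ of dimension $d+1$, and $\Gamma=\{y=0\}\times\bP^d$ of dimension $d$. A rule as in the theorem therefore assigns it a class. The first family forces the degree of this class against $c_1(\cO(0,1))^d$ to be $1$. The second forces it to be $0$.
\end{proof}

\begin{example}
For $d=0$, the fiber $X_{0,1}$ is the derived self-intersection of a line in $\bP^2$ studied in \cite[Section~3.4]{JL26}. For any $d$, our construction gives $[X_{0,0}]^\red=0$, as (U4) requires for the family with parameter $b$. In the family with parameter $a$, the cone has one component over $a=0$. It is all of $\fE_0$, with multiplicity one in $\fR$, so $\gamma_1=[Y]$. The correction $\kappa=[\{y=0\}\times\bP^d]$ accounts for the difference in degrees. $\blacksquare$
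\end{example}

\section{Uniqueness of the Reduced Cycles}\label{sec:unique}

We show that the operations in (U2)--(U4) connect every embeddable datum to data for which $\Gamma$ is too small to support a cycle of the virtual dimension.

\subsection{Reduction to a Single Chart}

\begin{lemma}\label{lem:affine}
Suppose that $X$ and $B$ are embeddable. Then there are affine $X'$ and $B'$ as in \textup{(U2)} such that $g^*$ is injective on $A_d(S)$ for every closed substack $S\subset X$.
\end{lemma}

\begin{proof}
We use the approximations of Totaro and Edidin--Graham \cite{Tot99, EG98}. Let $X$ be closed in an open substack $\mathcal U\subset[\bP^n/G]$. Choose a representation $W$ of $G$ and an invariant open subset $W^\circ$, such that $[W^\circ/G]$ is a quasi-projective scheme and $W\setminus W^\circ$ has codimension greater than $\dim X-d$. The preimage of $\mathcal U$ in $[(\bP^n\times W^\circ)/G]$ is a quasi-projective scheme. By \cite{Jou73}, it carries a torsor under a vector bundle whose total space is affine. Base change gives $X''\to X$ with $X''$ affine.

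Construct $B'\to B$ in the same way, with the same bound on the codimension, and set $X'=X''\times^h_BB'$. This is affine, since $B$ has affine diagonal. The morphism $X'\to X$ is a composite of vector bundles, torsors under vector bundles, and open embeddings. The removed closed subsets have dimension less than that of the classes in question. Injectivity follows from (A1), (A3) and (A4).
\end{proof}

\begin{lemma}\label{lem:chart}
If $X$ and $B$ are affine, then there is a chart with $Y(s)\cong X$.
\end{lemma}

\begin{proof}
Choose a closed embedding $X\hookrightarrow B\times\bA^n$, with normal bundle $N$. Since $X$ is affine, the bundles $N,L_1,\dots,L_m$ are pulled back along a morphism $X\to J$, where $J$ is a product of varieties of idempotent matrices of fixed ranks. The variety $J$ is smooth and affine.

Put $Y=B\times\bA^n\times J$. The bundles $L_i$ extend to $Y$, and their sections lift because $Y$ is affine. The normal bundle of $X$ in $Y$ is an extension of $N$ by $T_J$, which splits. It is therefore the restriction of a bundle $E$ on $Y$.

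As in the proof of \cite[Proposition~2.3.8]{KR}, lift the isomorphism $E^\vee|_X\cong\bL_{X/Y}[-1]$ to a map from $E^\vee$ to the fiber of $\cO_Y\to\cO_X$. This gives a section $s$ of $E$ and a closed embedding $X\to Y(s)$ with vanishing cotangent complex. Such an embedding is also open. After inverting a function on $Y$, we get $X\cong Y(s)$. Finally, choose a Koszul cycle $\tsigma$ representing $w$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unique}}

Our classes satisfy (U1) by Theorem~\ref{thm:main}(2). They satisfy (U2) and (U3) by Proposition~\ref{prop:functorial}. The cone of a constant family is $\fC\times\bA^1$, so Theorem~\ref{thm:deform}(a) gives (U4).

For uniqueness, fix $I$, and let $\delta\in A_d(\D_I)$ be the difference of two rules defined on embeddable data. Then $\delta$ satisfies (U2)--(U4), and vanishes whenever $\Gamma=\emptyset$. All data constructed below are quasi-projective, hence embeddable.

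\smallskip
\emph{Step 1: $\delta=0$ if $\dim\Gamma<d$.} By (U2), $\delta$ restricts to zero on $\D_I\setminus\Gamma$. So it comes from $A_d(\D_I\cap\Gamma)$, which vanishes.

\smallskip
\emph{Step 2: simplifying the section.} By Lemmas~\ref{lem:affine} and~\ref{lem:chart} and by (U2), we may assume that $X=Y(s)$ is a single chart. Applying (U2) to $\mathrm{id}_X$ and $Y\to B$, we may assume that $B=Y$.

Take the reduced irreducible components of $Y$, each repeated according to its multiplicity. On each component where $s$ is not identically zero, blow up the zero scheme of $s$. The disjoint union of the resulting varieties maps to $Y$ as in (U3). By (U3) and (U2), it suffices to treat each of them.

We may thus assume that $Y=B$ is an integral quasi-projective scheme, that $w$ is represented by $\tsigma:E\to V$, and that one of the following holds.
\begin{itemize}
\item The section $s$ is zero. Set $F=E$.
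\item The section $s$ is the canonical section of a line subbundle $\cO(D)\subset E$, where $D$ is an effective Cartier divisor. Set $F=E/\cO(D)$.
\end{itemize}
In either case $\tsigma$ factors through $F$, because $\tsigma\circ s=0$ and $Y$ is integral. Writing $q=\rk F$, the scheme $X_\cl$ is $Y$ or $D$, and has pure dimension $d+q$ if it is not empty.

\smallskip
\emph{Step 3: moving the log structure and the log function.} Let $H\to Y$ be the total space of the bundle $\operatorname{Hom}(F,V)\oplus V$, with tautological section $(\sigma',t')$. Put $X_H=X\times^h_YH$. On the constant family $X_H\times\bA^1\to H\times\bA^1$, with coordinate $\lambda$, consider the log datum
\[
(\tsigma+\lambda\sigma',\ t+\lambda t').
\]
It is well defined, since $s$ maps to zero in $F$. Let $d'$ be its virtual dimension. Its classical truncation has pure dimension $d'+q$.

Over a point of $X\times\Gm$, the displayed pair runs through all pairs $(A,z)\in\operatorname{Hom}(\bC^q,\bC^m)\times\bC^m$. Let $K=\{i:z_i=0\}$. The pair lies in $\Gamma$ exactly when the rows of $A$ indexed by $K$ are linearly dependent. For a fixed nonempty $K$, this locus has codimension
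\[
|K|+\max(q-|K|+1,\,0)\ \ge\ q+1 .
\]
Therefore $\dim\Gamma<d'$ over $\lambda\ne0$, and $\delta$ vanishes there by Step~1.

It follows that the class $\delta$ of the whole family is pushed forward from the fiber $\lambda=0$. It is then killed by $\lambda^!$, by the self-intersection formula. By (U4), $\delta$ vanishes for the fiber $X_H\to H$. That fiber is the pullback of the datum on $X$ to a vector bundle. By (U2) and (A3), $\delta$ vanishes for $X$. \qed

\begin{re}
In rank one the same proof applies with $Z$ in place of $\D_I$. It shows that, on embeddable data, $[X]^\red_\loc\in A_d(Z)$ is the only class that satisfies (U2)--(U4) and equals the cosection localized cycle of $X\setminus\D$ whenever $Z\cap\D=\emptyset$.
\end{re}

\end{document}
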